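\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\title[A pathwise proof of blowup]{A pathwise proof of instantaneous blowup for interacting SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Joseph and Ovhal that interacting SDEs on $\Z$, with linear multiplicative noise, an Osgood drift and a slowly decaying initial profile, blow up instantaneously at every site. An integrating factor turns the equation at each site into a random ODE with a nonnegative right hand side. The theorem then follows from the Borel--Cantelli lemma, separation of variables and monotone convergence.
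\end{abstract}

\maketitle

\section{Introduction}

This note concerns the interacting stochastic differential equations
\begin{equation}\tag{ISDE}\label{eq:ISDE}
dU_t(x)=(\mathscr L U_t)(x)\,dt+b\big(U_t(x)\big)\,dt+U_t(x)\,dB_t(x),\qquad x\in\Z,
\end{equation}
driven by independent standard Brownian motions $B(x)$, $x\in\Z$. The drift $b:\R\to\R_+$ vanishes at $0$, is locally Lipschitz and non-decreasing, and obeys \emph{Osgood's condition}
\begin{equation}\label{eq:osgood}
\int_\zeta^\infty\frac{dr}{b(r)}<\infty\qquad\text{for some }\zeta>0.
\end{equation}
In particular $b>0$ on $(\zeta,\infty)$. The sites interact through
\[
(\mathscr Lf)(x)=\sum_{z\in\Z}q(z)f(x+z)-f(x),
\]
which generates a rate one random walk with a symmetric, finitely supported step distribution $q$. It is understood that the walk moves, that is, $q(0)<1$. We write $G(t;y-x)$ for its transition probabilities. The initial profile $U_0$ is non-random, bounded and nonnegative.

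Solutions are defined by truncation, as in \cite{foon-khos-nual,jose-ovha}. For an integer $J\ge1$, let $U^{(J)}$ be the \emph{mild solution} of
\begin{equation}\label{eq:UJ}
dU^{(J)}_t(x)=\big(\mathscr L U^{(J)}_t\big)(x)\,dt+b\big(U^{(J)}_t(x)\wedge J\big)\,dt+U^{(J)}_t(x)\,dB_t(x)
\end{equation}
started from $U_0$. This means that $U^{(J)}$ is predictable and
\begin{equation}\label{eq:mild}
\begin{split}
U^{(J)}_t(x)&=\sum_{y}G(t;y-x)U_0(y)\\
&\quad+\sum_y\int_0^tG(t-s;y-x)\Big[b\big(U^{(J)}_s(y)\wedge J\big)\,ds+U^{(J)}_s(y)\,dB_s(y)\Big].
\end{split}
\end{equation}
The coefficients of \eqref{eq:UJ} are globally Lipschitz, so the standard theory applies. There is a unique mild solution with $\sup_{t\le T,\,x\in\Z}\E[U^{(J)}_t(x)^2]<\infty$ for all $T$, and it is continuous in $t$ \cite{geor-jose-khos-shiu,shig-shim}. It is nonnegative, and non-decreasing in $J$ \cite{geis-mant,muel}. The \emph{minimal solution} of \eqref{eq:ISDE} is
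\[
U_t(x):=\lim_{J\to\infty}U^{(J)}_t(x)\in[0,\infty].
\]
These facts, which go into the definition of $U$, are the only ones about the system that we quote.

The initial profile may tend to $0$, provided that it does so slowly:
\begin{equation}\label{eq:decay}
\lim_{|x|\to\infty}\frac{|\log U_0(x)|}{\sqrt{\log|x|}}=0.
\end{equation}
We prove the main theorem of Joseph and Ovhal \cite{jose-ovha} in the following form.

\begin{theorem}\label{thm:main}
Let $b$, $\mathscr L$ and $U_0$ be as above, and suppose that \eqref{eq:decay} holds. Then the minimal solution of \eqref{eq:ISDE} satisfies
\[
\bP\big(U_t(x)=\infty\text{ for all }t>0\text{ and all }x\in\Z\big)=1.
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{jose-ovha} is stated for each fixed $t>0$. It also assumes that $U_0$ is symmetric and decreases to $0$ on $[0,\infty)$, and that $b(r)\ge(1+\eta)r$ for some $\eta>0$ and all large $r$. We use none of these assumptions, and the walk need not be irreducible. The condition $q(0)<1$ is implicit in \cite{jose-ovha} and cannot be dropped: without it $\mathscr L=0$, and each site follows its own SDE, whose explosion time is strictly positive.
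\end{remark}

For the stochastic heat equation with additive noise, the link between \eqref{eq:osgood} and blowup was established in \cite{bond-groi,foon-nual}. Foondun, Khoshnevisan and Nualart \cite{foon-khos-nual} proved instantaneous everywhere blowup on $\R$ for noise coefficients lying between two positive constants. Joseph and Ovhal treated linear noise on the lattice in \cite{jose-ovha}. They turned to the continuum in \cite{jose-ovha-2}, where blowup on $\R$ is deduced from blowup on bounded intervals.

The only earlier proof of the lattice theorem known to us is that of \cite{jose-ovha}. It finds a site where the solution is high, shows that the drift takes over there, and transports the resulting large value to a prescribed site. The first stage uses moment bounds and a localization of the driftless system, along the lines of \cite{chen-khos-kim,conu-jose-khos}. The second uses a level-by-level analysis of a one dimensional SDE and the convergence of a splitting-up scheme in Skorohod space. The third uses a second moment estimate and the strong Markov property.

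We keep this three stage plan, but need none of those tools. Put
\begin{equation}\label{eq:WV}
W_t(x):=B_t(x)-\tfrac32t,\qquad V^{(J)}_t(x):=e^{-W_t(x)}\,U^{(J)}_t(x).
\end{equation}
The factor $e^{-W_t(x)}$ removes from \eqref{eq:UJ} both the noise and the only negative term of $\mathscr L$. What remains is an ODE whose right hand side is the sum of two nonnegative terms, one from the drift and one from the neighbouring sites. Discarding both gives $U_t(x)\ge U_0(x)e^{W_t(x)}$. These lower bounds are \emph{independent} across sites, so high sites come from the Borel--Cantelli lemma. Keeping only the drift gives blowup at such a site. Keeping only one neighbour passes the value $\infty$ from site to site with no loss of time.

The individual devices are classical. The integrating factor is the linear case of the Doss--Sussmann transformation \cite{doss,suss}. Le\'on, Peralta and Villa-Morales \cite{leon-pera-vill} used it, together with the monotonicity of the transformed process, to obtain Osgood criteria for a single SDE. The idea of running Osgood's argument in a window where the noise stays high appears in \cite{foon-khos-nual,foon-nual,leon-pera-vill}. The quantity $U_0(x)e^{W_t(x)}$ is the contribution of a walk that never jumps to the Feynman--Kac formula \cite{carm-molc}, and such walks also underlie the lower bounds in \cite{jose-ovha}. Our contribution is the observation that the transformation can be applied site by site to the coupled system, where it handles all three stages.

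Section \ref{sec:ODE} derives the random ODE and two pathwise consequences of it. Section \ref{sec:growth} contains the one probability estimate that we need. The two are combined in Section \ref{sec:thm}.

\textbf{Notation:} We write $a\wedge a'=\min(a,a')$. Sums without a stated range are over $\Z$.

\section{The underlying random ODE}\label{sec:ODE}

We first recall why the mild solution satisfies \eqref{eq:UJ} as an It\^o equation at each site. Insert Kolmogorov's equation
\[
G(t-s;y-x)=\mathbf 1_{\{y=x\}}+\int_s^t\mathscr L\big[G(r-s;y-\cdot)\big](x)\,dr
\]
into \eqref{eq:mild}, with $s=0$ in the first sum, and move the $dr$ integral to the outside. The ordinary and stochastic Fubini theorems apply, because $\sum_y|\mathscr L[G(r;y-\cdot)](x)|\le2$ and the second moments of $U^{(J)}$ are bounded on $[0,t]\times\Z$. By \eqref{eq:mild} at time $r$, the $dr$ integral equals $\int_0^t(\mathscr LU^{(J)}_r)(x)\,dr$. The indicator produces $U_0(x)$ and the other two terms of \eqref{eq:UJ}.

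\begin{lemma}\label{lem:ODE}
Almost surely, for all $J$ and $x$, the function $t\mapsto V^{(J)}_t(x)$ in \eqref{eq:WV} is continuously differentiable, starts at $U_0(x)$, and satisfies
\begin{equation}\label{eq:ODE}
\frac{d}{dt}V^{(J)}_t(x)=e^{-W_t(x)}\Big[b\big(U^{(J)}_t(x)\wedge J\big)+\sum_zq(z)\,U^{(J)}_t(x+z)\Big].
\end{equation}
In particular it is non-decreasing.
\end{lemma}

\begin{proof}
Write $u_t=U^{(J)}_t(x)$ and $F_t=e^{-W_t(x)}$, and let $h_t$ be the expression in square brackets, which is continuous and nonnegative. By \eqref{eq:UJ} and It\^o's formula,
\[
du_t=(h_t-u_t)\,dt+u_t\,dB_t(x),\qquad dF_t=2F_t\,dt-F_t\,dB_t(x).
\]
Hence $d(F_tu_t)=F_t\,du_t+u_t\,dF_t-F_tu_t\,dt=F_th_t\,dt$. There are only countably many pairs $(J,x)$, so one null set serves for all of them.
\end{proof}

For the rest of this section we fix an outcome for which Lemma \ref{lem:ODE} holds, all paths are continuous, and $0\le U^{(1)}\le U^{(2)}\le\cdots$. The next two propositions are then deterministic.

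For each $\delta>0$, use \eqref{eq:osgood} to choose a non-random $K_\delta>\zeta$ with
\begin{equation}\label{eq:K}
\int_{K_\delta}^\infty\frac{dr}{b(r)}<e^{-2}\delta.
\end{equation}
Call a site $y$ \emph{$\delta$-good} if
\begin{equation}\label{eq:good}
U_0(y)\,e^{W_\delta(y)-1}\ge K_\delta
\qquad\text{and}\qquad
\sup_{\delta\le s\le2\delta}|W_s(y)-W_\delta(y)|\le1.
\end{equation}

\begin{proposition}\label{prop:site}
If $y$ is $\delta$-good, then $U_t(y)=\infty$ for all $t\ge2\delta$.
\end{proposition}

\begin{proof}
Fix $J$ and let
\[
w(s):=e^{W_\delta(y)-1}\,V^{(J)}_s(y)=e^{W_\delta(y)-W_s(y)-1}\,U^{(J)}_s(y).
\]
By Lemma \ref{lem:ODE} and \eqref{eq:good}, $w$ is non-decreasing and $w(0)\ge K_\delta$. For $s\in[\delta,2\delta]$ the factor $e^{W_\delta(y)-W_s(y)-1}$ lies in $[e^{-2},1]$, and in particular $w(s)\le U^{(J)}_s(y)$. Keeping only the drift term in \eqref{eq:ODE}, and using that $b$ is non-decreasing, we get
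\[
w'(s)\ge e^{-2}\,b\big(w(s)\wedge J\big),\qquad \delta\le s\le2\delta.
\]
If $w(2\delta)\le J$, then $w\wedge J=w$ on $[\delta,2\delta]$, and so
\[
e^{-2}\delta\le\int_\delta^{2\delta}\frac{w'(s)}{b(w(s))}\,ds
=\int_{w(\delta)}^{w(2\delta)}\frac{dr}{b(r)}
\le\int_{K_\delta}^\infty\frac{dr}{b(r)},
\]
contrary to \eqref{eq:K}. Therefore $w(t)>J$ for all $t\ge2\delta$, which says that
\[
U^{(J)}_t(y)>J\,e^{W_t(y)-W_\delta(y)+1}.
\]
The exponential does not depend on $J$. Let $J\to\infty$.
\end{proof}

\begin{proposition}\label{prop:spread}
Let $T\ge0$ and $x,d\in\Z$, with $q(d)>0$. If $U_t(x+d)=\infty$ for all $t>T$, then $U_t(x)=\infty$ for all $t>T$.
\end{proposition}

\begin{proof}
Let $t>T$. Keep only the term $z=d$ in \eqref{eq:ODE} and integrate over $[T,t]$. Since $V^{(J)}_T(x)\ge0$,
\[
e^{-W_t(x)}\,U^{(J)}_t(x)\ge q(d)\int_T^te^{-W_s(x)}\,U^{(J)}_s(x+d)\,ds.
\]
As $J\to\infty$ the integrand increases to $\infty$ at every $s\in(T,t]$. By monotone convergence, so does the integral.
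\end{proof}

\section{Spatial growth of the noise}\label{sec:growth}

Whether a site is good depends only on its own Brownian motion. We use this to find good sites along every arithmetic progression. By continuity of Brownian paths there is a $\delta_0>0$ such that
\begin{equation}\label{eq:delta0}
\bP\Big(\sup_{0\le s\le\delta_0}|W_s(0)|\le1\Big)\ge\frac12.
\end{equation}

\begin{proposition}\label{prop:good}
Fix $0<\delta\le\delta_0$ and $x,d\in\Z$ with $d\ne0$. Almost surely, infinitely many of the sites $y_n:=x+nd$, $n\ge1$, are $\delta$-good.
\end{proposition}

\begin{proof}
The events
\[
A_n:=\Big\{B_\delta(y_n)\ge\sqrt{\delta\log n}\Big\}\cap\Big\{\sup_{\delta\le s\le2\delta}|W_s(y_n)-W_\delta(y_n)|\le1\Big\},\qquad n\ge1,
\]
are independent, since they involve different Brownian motions. The two events defining $A_n$ are independent of each other, and the second has probability at least $\frac12$ by \eqref{eq:delta0}. For a standard normal variable $N$ and $a\ge0$,
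\[
\bP(N\ge a)\ge\bP(a\le N\le a+1)\ge\frac{e^{-(a+1)^2/2}}{\sqrt{2\pi}}\ge\frac{e^{-a^2-1}}{\sqrt{2\pi}}.
\]
Taking $a=\sqrt{\log n}$ gives $\bP(A_n)\ge(2e\sqrt{2\pi}\,n)^{-1}$, which is not summable. By the second Borel--Cantelli lemma, almost surely infinitely many $A_n$ occur.

On $A_n$ the site $y_n$ satisfies the second condition in \eqref{eq:good}, and
\[
U_0(y_n)\,e^{W_\delta(y_n)-1}\ge\exp\Big(\sqrt{\delta\log n}-|\log U_0(y_n)|-\tfrac32\delta-1\Big).
\]
Since $\log|y_n|\sim\log n$, assumption \eqref{eq:decay} gives $|\log U_0(y_n)|=o(\sqrt{\log n})$. The right hand side, which is non-random, thus exceeds $K_\delta$ for all large $n$. For such $n$ the site $y_n$ is $\delta$-good on $A_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

Choose $d\ne0$ with $q(d)>0$. Outside a single null set, the results of Section \ref{sec:ODE} hold, and so does the conclusion of Proposition \ref{prop:good} for all $x\in\Z$ and all rational $\delta\in(0,\delta_0]$. Fix an outcome outside this null set.

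Let $t>0$ and $x\in\Z$, and pick a rational $\delta\in(0,\delta_0]$ with $2\delta<t$. By Proposition \ref{prop:good} there is an $n\ge1$ such that $x+nd$ is $\delta$-good. By Proposition \ref{prop:site},
\[
U_s(x+nd)=\infty\qquad\text{for all }s>2\delta.
\]
Applying Proposition \ref{prop:spread} $n$ times, always with $T=2\delta$, we obtain the same statement at the sites $x+(n-1)d,\dots,x+d,x$. In particular $U_t(x)=\infty$. \qed

\end{document}
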